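\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{lem}[theo]{\bf Lemma}
\newtheorem{pro}[theo]{\bf Proposition}
\newtheorem{rem}[theo]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\sphere}{\mathbb S}
\newcommand{\Preg}{\mathcal P_{\textup{reg}}}
\newenvironment{pf}[1]{\noindent{\bf Proof of #1}\\}{\hfill$\Box$\par\bigskip}

\begin{document}

\title{\bf Pointwise estimates for the parabolic obstacle problem with Dini coefficients. A proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\small\bf Abstract}
\noindent{\small We give a short proof of a theorem of Lindgren and Monneau on the parabolic obstacle problem. The theorem provides a second order expansion, with an error bound, at a regular free boundary point where the right hand side is Dini in $L^p$ average. Using an explicit pair of barriers and one caloric replacement, we show that the problem can be linearized at a half-space solution with a quadratic error. No blow-up argument, compactness theorem or non-degeneracy estimate is needed, and the proof gives every decay exponent $\alpha<1$.}

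\medskip
\noindent{\small{\bf AMS Classification:} 35R35.}

\noindent{\small{\bf Keywords:} Parabolic obstacle problem, regular points, Dini condition, maximum principle, linearization.}

\section{Introduction}

\subsection{The model obstacle problem}

This paper deals with the behaviour of a solution of the parabolic obstacle problem at a single point. Let $Q_r^-=B_r\times(-r^2,0]\subset\R^n\times\R$ and fix $p\in((n+2)/2,\infty)$. We consider distributional solutions of
\begin{equation}\label{eq:obstacle}
\left\{\begin{array}{l}
\Delta u-u_t=f\chi_{\{u>0\}}\quad\mbox{and}\quad u\ge0\quad\mbox{in }Q_1^-,\\[4pt]
u,f\in L^p(Q_1^-).
\end{array}\right.
\end{equation}
For such $p$, the linear theory shows that $u$ is continuous in $Q_1^-$.

For constant $f$, the regularity of the free boundary $\dd\{u>0\}$ is studied in \cite{CPS04}. Estimates that require a Dini condition on $f$ at one point only were obtained by Monneau \cite{Mon09} in the elliptic case and by Lindgren and Monneau \cite{LM11} in the parabolic case. They are applied to the free boundary in \cite{LM13}.

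Two quantities enter these estimates. The first measures the distance from $f$ to its value at the origin, which is normalized to be $1$:
$$
\sigma(r)=\sup_{0<\rho\le r}\left(\frac1{|Q_\rho^-|}\int_{Q_\rho^-}|f-1|^p\right)^{\frac1p}.
$$
We call $\sigma$ {\it Dini} if $\int_0^1\sigma(s)\,ds/s<\infty$. The second measures the distance from $u$ to the set of half-space solutions
$$
\Preg=\left\{\Phi(x\cdot\nu):\ \nu\in\sphere^{n-1}\right\},\qquad \Phi(s)=\tfrac12(s^+)^2 .
$$
It is denoted by $M_{\textup{reg}}$ in \cite{LM11}, and here by
$$
M(u,r)=\sup_{0<\rho\le r}N(u,\rho),\qquad
N(u,\rho)=\min_{P\in\Preg}\left(\frac1{\rho^{n+2+2p}}\int_{Q_\rho^-}|u-P|^p\right)^{\frac1p}.
$$

\begin{theo}\label{th:main}{\bf (Expansion at a regular point)}\\
Let $p\in((n+2)/2,\infty)$ and $\alpha\in(0,1)$. There are constants $C>0$ and $M_0\in(0,1)$, depending only on $n,p,\alpha$, with the following property. Suppose that $u$ solves \eqref{eq:obstacle}, that $\sigma$ is Dini, and that
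$$M(u,r_0)\le M_0\quad\mbox{for some }r_0\in(0,1/2].$$
Then there is $P_0\in\Preg$ such that, for all $r\in(0,r_0]$,
\begin{multline}\label{eq:main}
\left(\frac1{|Q_r^-|}\int_{Q_r^-}\left|\frac{u-P_0}{r^2}\right|^p\right)^{\frac1p}\\
\le C\left(M(u,r_0)\Big(\frac r{r_0}\Big)^\alpha+\int_0^r\frac{\sigma(s)}s\,ds+r^\alpha\int_r^1\frac{\sigma(s)}{s^{1+\alpha}}\,ds\right).
\end{multline}
\end{theo}

\begin{rem}
The main theorem of Lindgren and Monneau, \cite[Theorem 1.7]{LM11}, asserts this estimate for some $\alpha$ and some $r_0$. It follows by fixing any admissible $\alpha$ and $r_0$ and absorbing $r_0^{-\alpha}$ into $C$. Their assumption $0\in\dd\{u>0\}$ will not be needed.
\end{rem}

\subsection{The method and earlier work}

In \cite{LM11}, the decay of $M$ is proved by contradiction, passing to the limit in normalized differences $(u_k-P_k)/\e_k$. Most of the work goes into the strong $L^p$ convergence of this sequence. It takes Caccioppoli type estimates, an $L^1$ bound on the right hand side and two applications of Simon's compactness theorem. The limit is then identified by means of non-degeneracy, a trace estimate and a Liouville theorem.

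We replace all of this by two comparisons. Suppose for the moment that $f=1$ and $|u-\Phi(x_n)|\le\e$. A first comparison, with explicit barriers, gives $|u-\Phi(x_n)|\le C(\e x_n^++\e^2)$. Let $h$ be the caloric function whose boundary values are twice the odd part, in $x_n$, of $u-\Phi(x_n)$. The first comparison implies that $\frac12x_n^2+h+C\e^2$ is nonnegative for $x_n>0$. This function can therefore be compared with $u$ from both sides, and we obtain
$$u=\Phi(x_n)+h\chi_{\{x_n>0\}}+O(\e^2).$$
The decay of $M$ then comes from Taylor's formula for $h$. A general $f$ only adds $C\|f-1\|_{L^p}$ to each error. We use no result about the obstacle problem, not even for $f=1$.

Several of the ideas have earlier sources. From \cite{Mon09,LM11} we keep the overall plan of a decay estimate followed by a summation over scales. The use of an odd reflection, and of the supremum in $M$ to rule out translations, is also taken from \cite{LM11}, where both are applied to the blow-up limit. The barriers of Lemma \ref{lem:barrier} are a parabolic variant of those of Savin and Yu \cite[Section 3]{SY21}. Trapping a solution between translates of a model solution before linearizing is familiar from that paper and from De Silva \cite{DS11}. For the elliptic obstacle problem with constant right hand side, an improvement of flatness is given by Aleksanyan and Kuusi \cite[Lemma 5.5]{AK24}, who attribute the argument to J.~Andersson. For minimal surfaces, harmonic replacement is used in place of compactness by Salib \cite{Sal24}, among others. The contribution here is the direct proof of the linearization with quadratic error (Proposition \ref{pro:lin}) and of the resulting inequality for $M$ (Proposition \ref{pro:decay}).

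\subsection{Organization of the paper}

Section \ref{sec:class} collects what we need about the heat equation. The first comparison is made in Section \ref{sec:comp} and the second in Section \ref{sec:lin}. In Section \ref{sec:decay} we deduce the decay estimate and Theorem \ref{th:main}.

\subsection{Notation}

Unless stated otherwise, $C,C_0,C_1,\dots$ are positive constants depending only on $n$ and $p$. We write
$$
\begin{array}{ll}
Hv=\Delta v-v_t&\textup{- the heat operator}\\
x=(x',x_n),\quad s^+=\max(s,0)&\textup{- coordinates and positive part}\\
D=\Omega\times(t_1,t_2]&\textup{- a cylinder, with $\Omega$ open and bounded}\\
\dd_pD=\overline D\setminus D&\textup{- its parabolic boundary}\\
\|v\|=\|v\|_{L^p(Q_1^-)}&\textup{- the norm on the unit cylinder}\\
u_r(x,t)=r^{-2}u(rx,r^2t)&\textup{- the rescaled solution, for $0<r\le1$.}
\end{array}
$$
The function $u_r$ solves \eqref{eq:obstacle} with the coefficient $f_r(x,t)=f(rx,r^2t)$, and
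$$\|f_r-1\|\le C\sigma(r),\qquad N(u,r)=\min_{P\in\Preg}\|u_r-P\|.$$
Since $\Phi'(s)=s^+$ is $1$-Lipschitz, we have
\begin{equation}\label{eq:Phi}
|\Phi(s+a)-\Phi(s)-as^+|\le\tfrac12a^2\qquad\mbox{for all }s,a\in\R.
\end{equation}

\section{Classical results for the heat equation}\label{sec:class}

A continuous function $v$ is called {\it subcaloric} if $Hv\ge0$ in the sense of distributions. The two theorems below are textbook material, see \cite[Section 2.3]{Eva98} and \cite[Chapters II, III and VI]{Lie96}. The first reduces to the case of smooth functions by mollification.

\begin{theo}\label{th:sub}{\bf (Subcaloric functions)}\\
{\bf i)} If $v\in C(\overline D)$ is subcaloric in a cylinder $D$, then $\sup_Dv\le\sup_{\dd_pD}v$.\\
{\bf ii)} If $v$ is subcaloric in $Q_1^-$, then $\sup_{Q_{1/2}^-}v\le C\|v^+\|$.
\end{theo}

\begin{theo}\label{th:dir}{\bf (Dirichlet problem)}\\
Given $\varphi\in C(\dd_pQ_{1/4}^-)$, there is a unique $h\in C(\overline{Q_{1/4}^-})$ with $Hh=0$ in $Q_{1/4}^-$ and $h=\varphi$ on $\dd_pQ_{1/4}^-$. It is smooth in $Q_{1/4}^-$, and
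$$\sup_{Q_{1/8}^-}|D_x^k\dd_t^lh|\le C(n,k,l)\sup|\varphi|\qquad\mbox{for all }k,l\ge0.$$
\end{theo}

We use Theorem \ref{th:sub} in the following standard form.

\begin{lem}\label{lem:max}{\bf (Maximum principle with a right hand side)}\\
Let $D\subset Q_1^-$ be a cylinder and let $0\le g\in L^p(Q_1^-)$. Suppose that $v\in C(D)$, that $Hv$ is locally integrable, and that $Hv\ge-g$ a.e.\ in $\{v>0\}$.\\
{\bf i)} If $v\in C(\overline D)$, then $\sup_Dv\le\sup_{\dd_pD}v^++C\|g\|$.\\
{\bf ii)} If $D=Q_1^-$, then $\sup_{Q_{1/2}^-}v\le C(\|v^+\|+\|g\|)$.
\end{lem}

\begin{pf}{Lemma \ref{lem:max}}
We begin with Kato's argument \cite{Kat72}. Let $\phi$ be smooth and convex, with $\phi=0$ on $(-\infty,0]$ and $0\le\phi'\le1$. The inequality $H\phi(v)\ge\phi'(v)Hv$ holds for smooth functions, and hence for $v$ by mollification. Its right hand side is at least $-g$. Letting $\phi(s)\to s^+$ uniformly, we get $Hv^+\ge-g$.

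Extend $g$ by zero and set $z=G*g$, where $G$ is the heat kernel. For $p'=p/(p-1)$ we have
$$\int_0^1\!\!\int_{\R^n}G^{p'}\,dx\,dt=C\int_0^1t^{-\frac{n}{2(p-1)}}\,dt<\infty,$$
because $p>(n+2)/2$. Hence $z$ is continuous on $\overline{Q_1^-}$, and $0\le z\le C\|g\|$ there by H\"older's inequality. Since $Hz=-g$, the function $v^+-z$ is subcaloric in $D$. Applying Theorem \ref{th:sub} to it gives both claims.
\end{pf}

\section{Comparison estimates for the obstacle problem}\label{sec:comp}

From now on $u$ is a solution of \eqref{eq:obstacle}, and we set
$$\delta=\|f-1\|.$$
No smallness of $\delta$ and no sign condition on $f$ is assumed.

\begin{lem}\label{lem:comp}{\bf (Comparison up to an error $\delta$)}\\
Let $D$ be a cylinder with $\overline D\subset Q_1^-$, and let $V\in C(\overline D)$ with $HV\in L^\infty(D)$.\\
{\bf i)} If $V\ge0$ and $HV\le1$ in $D$, then $u-V\le\sup_{\dd_pD}(u-V)^++C\delta$ in $D$.\\
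{\bf ii)} If $HV\ge1$ in $\{V>0\}$, then $V-u\le\sup_{\dd_pD}(V-u)^++C\delta$ in $D$.\\
Moreover, for every $P\in\Preg$,
\begin{equation}\label{eq:sup}
\sup_{Q_{1/2}^-}|u-P|\le C\left(\|u-P\|+\delta\right).
\end{equation}
\end{lem}

\begin{pf}{Lemma \ref{lem:comp}}
In case i), on $\{u>V\}$ we have $u>0$, so $H(u-V)\ge f-1$. In case ii), on $\{V>u\}$ we have $V>0$, so $H(V-u)\ge1-f\chi_{\{u>0\}}\ge-|f-1|$. In both cases Lemma \ref{lem:max} i) applies with $g=|f-1|$. Finally, both computations are valid in $Q_1^-$ for $V=P$, and Lemma \ref{lem:max} ii) applied to $\pm(u-P)$ gives \eqref{eq:sup}.
\end{pf}

\begin{lem}\label{lem:barrier}{\bf (Barrier estimate)}\\
If $|u-\Phi(x_n)|\le\e$ in $Q_{1/2}^-$, then
\begin{equation}\label{eq:barrier}
|u-\Phi(x_n)|\le C\left(\e x_n^++\e^2+\delta\right)\quad\mbox{in }\overline{Q_{1/4}^-}.
\end{equation}
\end{lem}

\begin{pf}{Lemma \ref{lem:barrier}}
Let $A=16(2n+1)$. We may assume $A\e\le1$, since otherwise $\e\le A\e^2$ and there is nothing to prove. Fix $(y,\tau)\in Q_{1/4}^-$ and set
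$$D=B_{1/4}(y)\times(\tau-\tfrac1{16},\tau],\qquad q(x,t)=16\left(|x-y|^2+\tau-t\right).$$
Then $\overline D\subset Q_{1/2}^-$, $q\ge0$ in $D$, $q\ge1$ on $\dd_pD$, and $Hq=A$. Define
$$V_\pm=\Phi\big(x_n\pm A\e(1-x_n)\big)\pm\e q.$$
As $\Phi$ is nondecreasing and $1-x_n>0$, we have
$$V_-\le\Phi(x_n)-\e\le u\le\Phi(x_n)+\e\le V_+\quad\mbox{on }\dd_pD.$$
In $D$ we have $V_+\ge0$ and $HV_+\le(1-A\e)^2+A\e\le1$. Where $V_->0$, the argument of $\Phi$ is positive, and so $HV_-=(1+A\e)^2-A\e\ge1$. Lemma \ref{lem:comp} therefore gives
$$V_--C\delta\le u\le V_++C\delta\quad\mbox{in }D.$$
Since $q(y,\tau)=0$, \eqref{eq:Phi} shows that $|V_\pm(y,\tau)-\Phi(y_n)|\le2A\e y_n^++2A^2\e^2$. This proves \eqref{eq:barrier} at $(y,\tau)$, and the estimate extends to the closure by continuity.
\end{pf}

\section{A linearization result}\label{sec:lin}

We now show that a rotation and a translation of the half-space solution improve the approximation near the origin.

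\begin{pro}\label{pro:lin}{\bf (Linearization with quadratic error)}\\
Assume that $|u-\Phi(x_n)|\le\e$ in $Q_{1/2}^-$, and set $\kappa=\e^2+\delta$. Then there are $\nu\in\sphere^{n-1}$ and $b\in\R$, with $|b|\le C\e$, such that
\begin{equation}\label{eq:lin}
\sup_{Q_s^-}|u-\Phi(x\cdot\nu+b)|\le C\left(\e s^3+\kappa\right)\quad\mbox{for all }s\in(0,1/8].
\end{equation}
\end{pro}

\begin{pf}{Proposition \ref{pro:lin}}
{\bf Step 1: Caloric replacement}\\
Let $w=u-\Phi(x_n)$ and $w^*(x,t)=w(x',-x_n,t)$. Let $h$ be the caloric function in $Q_{1/4}^-$ with boundary values $w-w^*$. These values are bounded by $2\e$, and $h$ is odd in $x_n$ by uniqueness.

Set $D=Q_{1/4}^-\cap\{x_n>0\}$. The identity $h=w-w^*$ holds on all of $\dd_pD$, since both sides vanish on $\{x_n=0\}$. By \eqref{eq:barrier} we have $|w^*|\le C\kappa$ and $|w|\le C(\e x_n+\kappa)$ in $\overline D$. Hence
\begin{equation}\label{eq:bdry}
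|w-h|\le C\kappa\quad\mbox{and}\quad h\ge-C_1(\e x_n+\kappa)\qquad\mbox{on }\dd_pD.
\end{equation}
Both sides of the second inequality are caloric, so it holds throughout $D$. As $\frac12x_n^2-C_1\e x_n\ge-\frac12C_1^2\e^2$, the function
$$V=\tfrac12x_n^2+h+\left(C_1+\tfrac12C_1^2\right)\kappa$$
satisfies $V\ge0$ and $HV=1$ in $D$. Thus parts i) and ii) of Lemma \ref{lem:comp} both apply to $V$. By \eqref{eq:bdry} we have $|u-V|\le C\kappa$ on $\dd_pD$, and hence also in $D$. This means that $|w-h|\le C\kappa$ in $D$. Using \eqref{eq:barrier} for $x_n\le0$, we conclude that
\begin{equation}\label{eq:step1}
\left|u-\Phi(x_n)-h\chi_{\{x_n>0\}}\right|\le C\kappa\quad\mbox{in }Q_{1/4}^-.
\end{equation}

\noindent{\bf Step 2: Taylor expansion of $h$}\\
Put $b=\dd_nh(0,0)$ and $\beta=\nabla\dd_nh(0,0)$. By Theorem \ref{th:dir} we have $|b|+|\beta|\le C\e$ and, for $s\le1/8$,
$$|\dd_nh-b-\beta\cdot x|\le C\e s^2\quad\mbox{in }Q_s^-.$$
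Since $h$ is odd in $x_n$, it vanishes on $\{x_n=0\}$ and $\beta_n=0$. Integrating in $x_n$, we find
\begin{equation}\label{eq:step2}
\left|h\chi_{\{x_n>0\}}-x_n^+(b+\beta\cdot x)\right|\le C\e s^3\quad\mbox{in }Q_s^-.
\end{equation}

\noindent{\bf Step 3: Choice of the direction}\\
Let $\nu=(e_n+\beta)/|e_n+\beta|$. As $\beta_n=0$, we have
$$|\nu-e_n-\beta|=\sqrt{1+|\beta|^2}-1\le\min(|\beta|,|\beta|^2).$$
For $|x|\le1$, the number $a=x\cdot\nu+b-x_n$ therefore satisfies $|a|\le C\e$ and $|a-b-\beta\cdot x|\le C\e^2$. By \eqref{eq:Phi},
\begin{equation}\label{eq:step3}
\left|\Phi(x\cdot\nu+b)-\Phi(x_n)-x_n^+(b+\beta\cdot x)\right|\le C\e^2.
\end{equation}
Combining \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3} gives \eqref{eq:lin}.
\end{pf}

\section{The decay estimate and the proof of Theorem \ref{th:main}}\label{sec:decay}

It remains to remove the translation $b$ and to sum over the scales. At scale $s$, a translation by $b$ produces a relative error of order $|b|/s$. Since $M$ controls all small scales, we can bound $b$ at scale $\lambda^2$ and then neglect it at scale $\lambda$.

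\begin{pro}\label{pro:decay}{\bf (Decay estimate)}\\
There is $C_0=C_0(n,p)$ such that, for every solution of \eqref{eq:obstacle}, every $r\in(0,1]$ and every $\lambda\in(0,1/8]$,
\begin{equation}\label{eq:decay}
M(u,\lambda r)\le C_0\lambda M(u,r)+C_0\lambda^{-3}\left(M(u,r)^2+\sigma(r)\right).
\end{equation}
\end{pro}

\begin{pf}{Proposition \ref{pro:decay}}
{\bf Step 1: Reductions}\\
The right hand side of \eqref{eq:decay} is nondecreasing in $r$, so it is enough to prove the bound for $N(u,\lambda r)$. Replacing $u$ by $u_r$, we may take $r=1$. We may also assume $\sigma(1)\le M(u,1)<\infty$, since otherwise either $N(u,\lambda)\le\sigma(1)$ or the right hand side is infinite.

For $s\in(0,1/2]$, let $P_s\in\Preg$ realize $N(u,2s)$. Applying \eqref{eq:sup} to $u_{2s}$ and scaling back, we get
\begin{equation}\label{eq:all}
\sup_{Q_s^-}|u-P_s|\le\e s^2\quad\mbox{for all }s\in(0,1/2],\quad\mbox{where }\e=CM(u,1).
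\end{equation}
After a rotation, $P_{1/2}=\Phi(x_n)$. Let $\nu$, $b$ and $\kappa$ be as in Proposition \ref{pro:lin}, and note that
$$b^2\le C\kappa,\qquad\kappa\le C\left(M(u,1)^2+\sigma(1)\right).$$

\noindent{\bf Step 2: Bound on the translation}\\
Let $s\le1/8$. By \eqref{eq:lin} and \eqref{eq:all}, the functions $\Phi(x\cdot\nu+b)$ and $P_s$ differ by at most $C(\e s^2+\kappa)$ in $Q_s^-$. The same is then true of their suprema over $Q_s^-$, which are $\Phi(s+b)$ and $\Phi(s)$. By \eqref{eq:Phi},
$$|b|s\le|\Phi(s+b)-\Phi(s)|+\tfrac12b^2\le C(\e s^2+\kappa).$$
The choice $s=\lambda^2$ gives $|b|\le C(\e\lambda^2+\kappa\lambda^{-2})$.

\noindent{\bf Step 3: Conclusion}\\
Using \eqref{eq:lin} with $s=\lambda$, and \eqref{eq:Phi} once more, we obtain
$$\sup_{Q_\lambda^-}|u-\Phi(x\cdot\nu)|\le C(\e\lambda^3+\kappa)+|b|\lambda+\tfrac12b^2\le C\left(\e\lambda^3+\kappa\lambda^{-1}\right).$$
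Dividing by $\lambda^2$ gives $N(u,\lambda)\le C(\e\lambda+\kappa\lambda^{-3})$, which is the required bound.
\end{pf}

\begin{pf}{Theorem \ref{th:main}}
In this proof the constants may also depend on $\alpha$.

\noindent{\bf Step 1: Iteration}\\
Fix $\lambda\in(0,1/8]$ such that $2C_0\lambda\le\lambda^\alpha$, and set
$$\mu=\lambda^\alpha,\qquad M_0=\lambda^4,\qquad r_j=\lambda^jr_0,\qquad m_j=M(u,r_j).$$
Since $M(u,\cdot)$ is nondecreasing, $m_j\le\lambda^4$ for all $j\ge0$. Hence \eqref{eq:decay} gives $m_{j+1}\le\mu m_j+C\sigma(r_j)$, and by induction
$$m_j\le\mu^jm_0+C\sum_{0\le i<j}\mu^{j-1-i}\sigma(r_i).$$
Given $r\in(0,r_0]$, choose $k$ with $r_{k+1}<r\le r_k$. Summing over $j\ge k$, we get
$$\sum_{j\ge k}m_j\le C\mu^km_0+C\sum_{i\ge0}\min(1,\mu^{k-i})\,\sigma(r_i).$$
For $s\in[r_i,2r_i]$ we have $\sigma(r_i)\le\sigma(s)$ and $\mu^{k-i}=(r_k/r_i)^\alpha\le C(r/s)^\alpha$. The intervals $[r_i,2r_i]$ are disjoint, lie in $(0,1]$, and each has measure $\ln2$ with respect to $ds/s$. Therefore
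\begin{equation}\label{eq:sum}
\sum_{j\ge k}m_j\le Cm_0\Big(\frac r{r_0}\Big)^\alpha+C\int_0^1\min\Big(1,\frac{r^\alpha}{s^\alpha}\Big)\frac{\sigma(s)}s\,ds.
\end{equation}
This is the right hand side of \eqref{eq:main}, and it is finite because $\sigma$ is Dini.

\noindent{\bf Step 2: The limiting half-space solution}\\
Every $P\in\Preg$ is invariant under the rescaling, so a change of variables gives
\begin{equation}\label{eq:scale}
\|u_\rho-P\|\le\lambda^{-2-\frac{n+2}p}\|u_{r_j}-P\|\quad\mbox{for }r_{j+1}\le\rho\le r_j.
\end{equation}
Choose $\Pi_j\in\Preg$ with $\|u_{r_j}-\Pi_j\|\le m_j$. By \eqref{eq:scale},
$$\|\Pi_{j+1}-\Pi_j\|\le\|u_{r_{j+1}}-\Pi_{j+1}\|+\|u_{r_{j+1}}-\Pi_j\|\le Cm_j.$$
The series $\sum m_j$ converges and $\Preg$ is closed in $L^p(Q_1^-)$, so $\Pi_j$ converges to some $P_0\in\Preg$. With $r$ and $k$ as in Step 1, \eqref{eq:scale} yields
$$\|u_r-P_0\|\le C\left(\|u_{r_k}-\Pi_k\|+\|\Pi_k-P_0\|\right)\le C\sum_{j\ge k}m_j.$$
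The left hand side of \eqref{eq:main} equals $|Q_1^-|^{-1/p}\|u_r-P_0\|$, so \eqref{eq:sum} completes the proof.
\end{pf}

\end{document}
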